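\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\Oh}{\mathcal{O}}

\title{Bounding $\varepsilon$-scatter dimension via hub exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourneuf and Pilipczuk [SODA 2025] proved that metrics induced by
$K_h$-minor-free graphs have bounded $\varepsilon$-scatter dimension. By the
work of Abbasi et al.\ [FOCS 2023], this yields efficient parameterized
approximation schemes for many clustering problems in such metrics. Their proof
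passes through buffered cop decompositions, weak coloring numbers, and flatness.

We give a direct proof of about two pages. It uses only the triangle inequality,
the pigeonhole principle, and one union bound. It also gives a smaller bound,
namely $(h^4q^2)^{\binom{h+q}{h}}$ for $q=\lceil 5/\varepsilon\rceil$.
\end{abstract}

\section{Introduction}

Clustering problems such as \textsc{$k$-Center}, \textsc{$k$-Median}, and
\textsc{$k$-Means} ask for $k$ centers in a metric space that lie close to a
given set of clients. They are special cases of \textsc{Norm $k$-Clustering},
in which the cost is a monotone norm of the vector of distances from the clients
to their nearest centers. When $k$ is small, one hopes for an \emph{efficient
parameterized approximation scheme} (EPAS), that is, a
$(1+\varepsilon)$-approximation in time $f(k,\varepsilon)\cdot\mathrm{poly}(n)$.
Abbasi et al.~\cite{Abbasi} showed that an EPAS exists whenever the following
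invariant is bounded by a function of $\varepsilon$.

\begin{definition}
For $\varepsilon>0$, an \emph{$\varepsilon$-ladder} of \emph{length} $\ell$ and
\emph{width} $r>0$ in a metric space consists of points
$x_1,p_1,\ldots,x_\ell,p_\ell$ with
\[
  \dist(p_i,x_j)\leq r \ \text{ for all } i<j,
  \qquad
  \dist(p_i,x_i)>(1+\varepsilon)r \ \text{ for all } i.
\]
The largest length of an $\varepsilon$-ladder, over all widths, is the
\emph{$\varepsilon$-scatter dimension} of the space.
\end{definition}

Abbasi et al.\ bounded this invariant for graphs of bounded treewidth and for
planar graphs. Bourneuf and Pilipczuk then treated all proper minor-closed
classes, and so obtained an EPAS in each of them.

\begin{theorem}[Bourneuf and Pilipczuk~\cite{BP}]\label{thm:BP}
Let $h\geq 1$ be an integer, let $\varepsilon>0$, and put
\[
  c=\binom{h-2+2\lceil 36h\varepsilon^{-1}\rceil}{h-1}
    \cdot(12+72\varepsilon^{-1})\cdot(h-1).
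\]
The shortest-path metric of any edge-weighted $K_h$-minor-free graph has
$\varepsilon$-scatter dimension at most
$\left(6c\,(9\varepsilon^{-1}+2)^c\right)^{c+1}$, which is
$2^{(h\varepsilon^{-1})^{\Oh(h)}}$.
\end{theorem}

Their proof starts from the buffered cop decompositions of Chang et
al.~\cite{Chang} and a counting lemma of Filtser~\cite{Filtser}. From these it
derives a bound on metric weak coloring numbers, then a metric form of flatness,
and finally the bound on ladders.

We know of one other proof that the dimension is bounded. Filtser, Le,
M\"ahlmann, Pilipczuk, and Pilipczuk~\cite{Fat} establish flatness without cop
decompositions, in the more general setting of spaces that exclude a fat minor.
They scatter a set in $\Theta(\varepsilon^{-1})$ rounds, deleting new balls and
enlarging the old ones in each round, and then deduce the bound on ladders as
in~\cite{BP}. The result is $2^{2^{\Oh(h/\varepsilon)}}$. For fixed $h$ this is
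double-exponential in $\varepsilon^{-1}$, so it does not recover
Theorem~\ref{thm:BP}.

Our contribution is a short, self-contained proof of the following statement.

\begin{theorem}\label{thm:main}
Let $h\geq 2$ be an integer, let $\varepsilon>0$, and put
$q=\lceil 5/\varepsilon\rceil$. Every $\varepsilon$-ladder in an edge-weighted
$K_h$-minor-free graph has length less than
\[
  \left(h^4q^2\right)^{\binom{h+q}{h}}.
\]
\end{theorem}

This implies Theorem~\ref{thm:BP} for all $h$ and $\varepsilon$, as we check at
the end of Section~\ref{sec:ladders}. For fixed $h$, the exponent drops from
$\Oh(\varepsilon^{-2h}\log\varepsilon^{-1})$ to
$\Oh(\varepsilon^{-h}\log\varepsilon^{-1})$. For fixed $\varepsilon$, it drops
from exponential to polynomial in $h$. A binomial coefficient in the exponent
cannot be avoided: for integers $t,s\geq1$ and $\varepsilon<1/(s+2)$, there are
$K_{2t+4}$-minor-free graphs of $\varepsilon$-scatter dimension at least
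$2^{\binom{t+s}{t}}$~\cite{BP}. See Soko{\l}owski~\cite{Sokolowski} for earlier
bounds in unweighted graphs.

\subsection{Our techniques: hub exchange}

We neither decompose the graph nor prove flatness. Instead, we work on the
ladder itself, rescaled to width $q$. Informally, a \emph{hub of radius $t$} is
a vertex joined by paths of length at most $t$ to all points $p_i$ of a
subladder. For example, $x_\ell$ is a hub of radius $q$ for the first $\ell-1$
pairs.

\paragraph{Crossing paths.}
Suppose that $h$ hubs are joined to the same points. If their paths rarely met,
a random sample of them would form a $K_h$ minor. Hence one path meets many
paths of another hub (Section~\ref{sec:crossing}). This is a variant of a known
sampling argument; see Biswal, Lee, and Rao~\cite{BLR} and Korhonen and
Lokshtanov~\cite{KL}.

\paragraph{Deleting a hub.}
After the ball of radius $2$ around a hub is deleted, a $1/q$ fraction of the
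subladder keeps all its short paths (Section~\ref{sec:deleting}). This is the
one-hub case of the distance profile argument of~\cite{BP}, which adapts an
argument of Fabia\'nski et al.~\cite{FPST}. Deleting small sets in place of
single vertices is also an idea of~\cite{BP}, and balls are used in~\cite{Fat}.

\paragraph{Bounding $\varepsilon$-scatter dimension.}
By deleting balls we can collect $h$ hubs, so that the paths of each hub avoid
the balls around the earlier ones. Some path of a later hub then meets many
paths of an earlier hub $z$. It meets them far from $z$, so it contains a hub of
smaller radius than $z$. We exchange $z$ for this hub and start collecting
again. The sorted list of radii decreases lexicographically, so there are at
most $\binom{h+q}{h}$ steps, each of which loses a factor of $h^4q^2$
(Section~\ref{sec:ladders}).

To our knowledge, this exchange step is new. Collecting hubs until they force a
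minor goes back to the proof of flatness by Atserias, Dawar, and
Kolaitis~\cite{ADK}, and a similar binomial count governs the weak coloring
numbers of graphs of bounded treewidth~\cite{GKRSS}.

\paragraph{Notation.}
We write $[n]=\{1,\ldots,n\}$. Graphs are finite and edge weights are
nonnegative. For a subgraph $H$, the value $\dist_H(u,v)$ is the least length of
a $u$--$v$ path in $H$, or $\infty$ if there is none. Two paths \emph{meet} if
they share a vertex. A graph has a $K_h$ minor if it contains $h$ nonempty
connected vertex sets that are pairwise disjoint and pairwise joined by an edge.

\section{Crossing paths}\label{sec:crossing}

The excluded minor enters the proof only through the next lemma, in which edge
weights play no role.

\begin{lemma}\label{lem:crossing}
Let $h\geq2$, let $G$ be $K_h$-minor-free, and let $I$ be a nonempty finite set.
Let $z_1,\ldots,z_h$ and $(p_i)_{i\in I}$ be vertices of $G$. For $a\in[h]$ and
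$i\in I$, let $Q_{a,i}$ be a path from $z_a$ to $p_i$, and assume that $Q_{b,i}$
avoids $z_a$ whenever $a<b$. Then there are $a<b$ and $j\in I$ such that
$Q_{b,j}$ meets $Q_{a,i}$ for at least $|I|/h^4$ indices $i\in I$.
\end{lemma}

\begin{proof}
Suppose not. For every two-element set $\{a,b\}\subseteq[h]$, independently draw
a uniformly random $i\in I$, and put $R_{ab}=Q_{a,i}$ and $R_{ba}=Q_{b,i}$.

Consider $R_{aa'}$ and $R_{bb'}$ with $a<b$ and $\{a,a'\}\neq\{b,b'\}$. These
paths come from independent draws. Conditioning on the draw for $\{b,b'\}$, we
see that they meet with probability less than $h^{-4}$. There are fewer than
$h^4$ such pairs of paths, so we can fix an outcome in which none of these pairs
meets. In this outcome, two paths with different first subscripts meet only if
they are $R_{ab}$ and $R_{ba}$ for some $a<b$.

For each $a<b$, the path $R_{ab}$ starts at $z_a$, which is not on $R_{ba}$, and
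ends on $R_{ba}$. Shorten $R_{ab}$ so that it stops just before its first vertex
on $R_{ba}$. Now each set $V_a=\bigcup_{b\neq a}V(R_{ab})$ contains $z_a$ and is
connected. The sets $V_1,\ldots,V_h$ are pairwise disjoint, and for $a<b$ the
last vertex of $R_{ab}$ has a neighbor on $R_{ba}$. Thus $G$ has a $K_h$ minor,
a contradiction.
\end{proof}

\section{Deleting a hub}\label{sec:deleting}

From now on, fix $h$, $\varepsilon$, and $q$ as in Theorem~\ref{thm:main}, an
edge-weighted $K_h$-minor-free graph $G$, and an $\varepsilon$-ladder
$(x_i,p_i)_{i=1}^{\ell}$ in $G$. Scale the weights so that the ladder has
width~$q$. As $\varepsilon q\geq5$, we have
\begin{equation}\label{eq:ladder}
  \dist_G(p_i,x_j)\leq q \ \text{ for all } i<j,
  \qquad
  \dist_G(p_j,x_j)>q+5 \ \text{ for all } j.
\end{equation}
For a vertex $z$, let $\Ball(z)=\{v\in V(G)\mid\dist_G(z,v)\leq2\}$. Balls are
always taken in the whole graph~$G$.

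\begin{lemma}\label{lem:deleting}
Let $z\in V(G)$ and $J\subseteq[\ell]$ satisfy $\dist_G(p_i,z)\leq q$ for all
$i\in J$. Then there is $J'\subseteq J$ with $|J'|\geq|J|/q$ such that, for all
$i,j\in J'$, every $p_i$--$x_j$ path of length at most $q$ avoids $\Ball(z)$.
\end{lemma}

\begin{proof}
By the pigeonhole principle, there is $J'\subseteq J$ with $|J'|\geq|J|/q$ such
that the distances $\dist_G(p_i,z)$ for $i\in J'$ lie in one interval of
length~$1$. Suppose that $i,j\in J'$ and that a $p_i$--$x_j$ path of length at
most $q$ visits a vertex $v\in\Ball(z)$. Then
\begin{align*}
  \dist_G(p_j,x_j)
  &\leq 1+\dist_G(p_i,z)+\dist_G(z,x_j)\\
  &\leq 1+\bigl(\dist_G(p_i,v)+2\bigr)+\bigl(2+\dist_G(v,x_j)\bigr)\leq q+5,
\end{align*}
contrary to~\eqref{eq:ladder}.
\end{proof}

\section{Bounding the $\varepsilon$-scatter dimension}\label{sec:ladders}

We first define the object that the proof repeatedly improves.

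\begin{definition}
A \emph{hub system} consists of a set $I\subseteq[\ell]$, vertices
$z_1,\ldots,z_k$ with $0\leq k\leq h$, and integers
$1\leq t_1\leq\cdots\leq t_k\leq q$, such that the graphs $G_0=G$ and
$G_s=G_{s-1}-\Ball(z_s)$, $s\in[k]$, satisfy:
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=*,itemsep=0pt]
  \item\label{H1} $\dist_{G_{s-1}}(p_i,z_s)\leq t_s$ for all $s\in[k]$ and
    $i\in I$;
  \item\label{H2} $\dist_{G_k}(p_i,x_j)\leq q$ for all $i<j$ in $I$.
\end{enumerate}
Its \emph{size} is $|I|$, and its \emph{signature} is the $h$-tuple
$(t_1,\ldots,t_k,\infty,\ldots,\infty)$.
\end{definition}

\begin{lemma}\label{lem:exchange}
For every hub system of size $n\geq2$, there is a hub system of size at least
$n/(h^4q^2)$ whose signature is lexicographically smaller.
\end{lemma}

\begin{proof}
Denote the given system as in the definition. We first find a new hub. More
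precisely, we find $z\in V(G)$, $t\in[q]$, and $J\subseteq I$ such that, with
$m=|\{s\in[k]\mid t_s\leq t\}|$,
\begin{equation}\label{eq:newhub}
  m<h,\qquad |J|\geq \frac{n}{h^4q},\qquad
  \dist_{G_m}(p_i,z)\leq t \ \text{ for all } i\in J.
\end{equation}

\emph{Case 1: $k<h$.} Let $j=\max I$, and take $z=x_j$, $t=q$, and
$J=I\setminus\{j\}$. Then $m=k$ and $|J|\geq n/2$, so \eqref{eq:newhub} follows
from~\ref{H2}.

\smallskip
\emph{Case 2: $k=h$.} For $s\in[h]$ and $i\in I$, use~\ref{H1} to choose a
$z_s$--$p_i$ path $Q_{s,i}$ in $G_{s-1}$ of length at most $t_s$. If $a<b$, then
$Q_{b,i}$ avoids $\Ball(z_a)$, and in particular $z_a$. So
Lemma~\ref{lem:crossing} gives $a<b$ and $j\in I$ such that $Q_{b,j}$ meets
$Q_{a,i}$ for at least $n/h^4$ indices $i\in I$.

Group the vertices of $Q_{b,j}$ according to which of the intervals
$[0,1],(1,2],\ldots,(q-1,q]$ contains their distance from $z_b$ along the path.
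This splits them among at most $q$ subpaths of length at most~$1$. For one of
these subpaths, say $R$, the set $J=\{i\in I\mid Q_{a,i}\text{ meets }R\}$ has
size at least $n/(h^4q)$. Let $z$ be any vertex of $R$, and let $t=t_a-1$.

Take $i\in J$ and a common vertex $v$ of $Q_{a,i}$ and $R$. Since
$v\notin\Ball(z_a)$, the part of $Q_{a,i}$ between $v$ and $p_i$ has length less
than $t_a-2$. In particular $t_a>2$, so $t\in[q]$. Both $Q_{a,i}$ and $R$ lie in
$G_{a-1}$, and therefore
\[
  \dist_{G_{a-1}}(p_i,z)\leq (t_a-2)+1=t.
\]
Finally, $t<t_a$ gives $m\leq a-1<h$. Hence $G_{a-1}\subseteq G_m$, and
\eqref{eq:newhub} holds.

\smallskip
In both cases, apply Lemma~\ref{lem:deleting} to $z$ and $J$. We obtain
$J'\subseteq J$ with $|J'|\geq n/(h^4q^2)$. We claim that $J'$, the vertices
$z_1,\ldots,z_m,z$, and the integers $t_1\leq\cdots\leq t_m\leq t$ form a hub
system. There are $m+1\leq h$ vertices, and the graphs $G_0,\ldots,G_m$ are
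unchanged. Thus \ref{H1} is inherited for $z_1,\ldots,z_m$, and it holds for $z$
by~\eqref{eq:newhub}. For $i<j$ in $J'$, the old system provides a $p_i$--$x_j$
path of length at most $q$ in $G_k\subseteq G_m$. By the choice of $J'$, this
path lies in $G_m-\Ball(z)$, which proves~\ref{H2}.

The two signatures agree in the first $m$ entries. The next entry is $t$ in the
new signature, and by the definition of $m$ it is larger than $t$ in the old
one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $K=h^4q^2$ and $N=\binom{h+q}{h}$. A signature is a nondecreasing $h$-tuple
over the $q+1$ symbols $1,\ldots,q,\infty$, so there are at most $N$ signatures.
By~\eqref{eq:ladder}, the set $I=[\ell]$ with $k=0$ is a hub system. If
$\ell\geq K^N$, then we can apply Lemma~\ref{lem:exchange} $N$ times in a row,
since the size is at least $K\geq2$ before each application. This gives $N+1$
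distinct signatures, a contradiction.
\end{proof}

It remains to compare the two bounds.

\begin{proof}[Proof of Theorem~\ref{thm:BP}]
A $K_1$-minor-free graph has no vertices, so let $h\geq2$. We have
$h+q-1\leq h-2+2\lceil36h\varepsilon^{-1}\rceil$ and
$(h+q)/h\leq q+1\leq12+72\varepsilon^{-1}$. Hence
\[
  \binom{h+q}{h}=\binom{h+q-1}{h-1}\cdot\frac{h+q}{h}\leq c.
\]
Moreover, $c\geq12(h-1)\geq4h+2$ and $9\varepsilon^{-1}+2\geq\max(2,q)$, so
$h^4q^2\leq2^{4h}q^2\leq(9\varepsilon^{-1}+2)^c$. The bound of
Theorem~\ref{thm:main} is therefore at most $(9\varepsilon^{-1}+2)^{c^2}$, which
is less than $\left(6c\,(9\varepsilon^{-1}+2)^c\right)^{c+1}$.
\end{proof}

\end{document}
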